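\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}{Remark}[section]
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}

\title{The Coven--Meyerowitz conditions for spectral sets and multiple tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
{\L}aba and Londner proved the Coven--Meyerowitz condition (T2) for tilings of period $(pqr)^2$, and recent preprints extend it to all integer tilings. We show that the condition survives two weakenings of the tiling hypothesis.

First, it holds for every spectral set in $\ZZ_{(pqr)^2}$, where $p,q,r$ are arbitrary distinct primes. This proves Fuglede's conjecture in these groups. We also prove the conjecture in $\ZZ_{p^nm}$ for all odd square-free $m$. Second, (T2) holds for tilings of any period $M$ at any level $\ell$ that is coprime to $M$ and less than its second smallest prime factor. This bound on $\ell$ cannot be doubled.
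\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A nonempty set $A\subset\ZZ_M$ is a \emph{tile} if $A\oplus B=\ZZ_M$ for some $B\subset\ZZ_M$. It is \emph{spectral} if there is a set $\Lambda\subset\ZZ_M$ with $|\Lambda|=|A|$ such that the matrix $(e^{2\pi ia\lambda/M})_{a\in A,\lambda\in\Lambda}$ has orthogonal columns; we then call $(A,\Lambda)$ a \emph{spectral pair}. Fuglede's conjecture \cite{Fug} for $\ZZ_M$ asserts that tiles and spectral sets are the same. Its validity for all $M$ is equivalent to the original conjecture for bounded subsets of the line \cite{DL,FS}.

Both properties depend on the cyclotomic divisors of the mask polynomial $A(X)=\sum_{a\in A}X^a$. Let $S_A$ be the set of prime powers $s\mid M$ with $\Phi_s\mid A$. The Coven--Meyerowitz conditions are:

\smallskip
(T1) $|A|=\prod_{s\in S_A}\Phi_s(1)$;

(T2) $\Phi_{s_1\cdots s_j}\mid A$ whenever $s_1,\dots,s_j\in S_A$ are powers of distinct primes.

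\smallskip\noindent
A set satisfying both conditions is a tile \cite{CM} and is spectral \cite{L}. Every tile satisfies (T1), and Coven and Meyerowitz proved (T2) for tiles whose cardinality has at most two prime factors. The main theorem of {\L}aba and Londner \cite{LL1,LL2} gives (T2) for tilings $A\oplus B=\ZZ_{(pqr)^2}$ with $|A|=|B|=pqr$ and odd primes $p,q,r$; the even case is in \cite{LL3}. A proof for all tilings has recently been given by Prajapati \cite{Pra}, and another, by Li et al., is reported in \cite{SW}.

In particular, every tile is spectral, and the next problem is to prove (T1) and (T2) for all spectral sets. This is known for $M=p^nqr$ (Zhang \cite{Zh}), for square-free $M$ (Tan and Zhang \cite{TZ}), and for $M=p^aq^b$ (Song and Wang \cite{SW}, Fan and Kiss \cite{FK}). For $M=p^2q^2r$, it is known when $r>p^2q^2$ \cite{FKMS}. Our main result extends the theorem of {\L}aba and Londner from tiles to spectral sets, with no restriction on the primes.

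\begin{theorem}\label{thm-three}
Let $M$ divide $(pqr)^2$, where $p,q,r$ are distinct primes. Then every spectral set in $\ZZ_M$ satisfies (T1) and (T2). Consequently, Fuglede's conjecture holds in $\ZZ_M$.
\end{theorem}

Part of the argument applies to all cyclic groups.

\begin{theorem}\label{thm-remove}
Let $A\subset\ZZ_M$ be spectral. Let $M'$ be the largest divisor of $M$ all of whose odd prime factors divide $|A|$.

(i) Reduction modulo $M'$ maps $A$ injectively onto a spectral set in $\ZZ_{M'}$.

(ii) If at most one prime has a larger exponent in $M'$ than in $|A|$, then $A$ satisfies (T1) and (T2).

In particular, Fuglede's conjecture holds in $\ZZ_{p^nm}$ for every prime power $p^n$ and every odd square-free $m$.
\end{theorem}

By \cite{SW,FK}, spectral sets in $\ZZ_{p^aq^b}$ are tiles. Part (i) therefore shows that, in any cyclic group, a spectral set of cardinality $q^b$ or $2^aq^b$ is a tile.

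A second way to weaken the hypothesis is to allow overlaps. Two multisets $A,B$ in $\ZZ_M$ \emph{tile at level} $\ell\geq1$ if every element has exactly $\ell$ representations $a+b$, counted with multiplicity. Condition (T2) can fail for such tilings; see \cite{KMMS} for failures in which one factor is a tile. It does hold at small levels, for every period.

\begin{theorem}\label{thm-level}
Suppose that $A,B$ tile $\ZZ_M$ at level $\ell$, where $(\ell,M)=1$ and at most one prime factor of $M$ is less than $\ell$. Then $A$ and $B$ satisfy (T2). If also $(\ell,|A|)=1$, then $A$ satisfies (T1), and hence tiles at level $1$.
\end{theorem}

The case $\ell=1$ is the theorem of \cite{Pra}, which is also proved by induction on the period; we claim no novelty for that case. Theorem \ref{thm-level} is proved in Section \ref{sec-level}. It combines the slab reduction of \cite[Section 6.2]{LL1} with the passage from a congruence to an equality that underlies Tijdeman's theorem \cite{Tij,CM}.

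Section \ref{sec-red} collects reductions for spectral pairs, related to those in \cite{Mal,FK}. Our main tool is developed in Section \ref{sec-chains}. Its starting point is the block decomposition and $p$-adic descent of Tan and Zhang \cite{TZ}, who proved that an odd prime with $p\parallel M$ and $p\nmid|A|$ can be eliminated. We show that the blocks obey a multiplicative identity, whatever the exponent of $p$. This identity still carries information when $p\parallel|A|$: it produces a \emph{chain} of points of $A$, one in each class modulo $p$, that avoids all fibers in $A$. In Section \ref{sec-three} we show that a minimal counterexample to Theorem \ref{thm-three} cannot contain such chains.

We do not prove Fuglede's conjecture for all cyclic groups. Section \ref{sec-open} describes what remains open.

\section{Notation and preliminaries}

\subsection{Coordinates and cyclotomic divisibility}

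Write $M=\prod_p p^{n_p}$ and identify $\ZZ_M$ with $\prod_p\ZZ_{p^{n_p}}$. We use the pairing
$$\langle a,\lambda\rangle=\prod_p e^{2\pi ia_p\lambda_p/p^{n_p}}.$$
For a multiset $A$, we have $\Phi_d\mid A$ if and only if $\sum_{a\in A}\langle a,\lambda\rangle=0$ for one, and then for every, $\lambda$ of order $d$. Note that $\Phi_1\nmid A$ when $A$ is nonempty. Thus $(A,\Lambda)$ is a spectral pair exactly when $|A|=|\Lambda|$ and
\begin{equation}\label{e-spec}
\Phi_d\mid A\quad\text{whenever $\Lambda$ has a difference of order $d>1$.}
\end{equation}
In that case $(\Lambda,A)$ is a spectral pair as well. We use \eqref{e-spec} in both directions without comment. We also use that $\prod_{s\in S_A}\Phi_s(1)$ divides $|A|$, and that $\Phi_{p^j}(1)=p$.

When a prime $p$ is fixed, we write $M=p^nL$ with $p\nmid L$, and denote points by $(x,h)\in\ZZ_{p^n}\times\ZZ_L$. For $0\le s\le n$ and $\xi\in\ZZ_L$, put
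$$A_s(x,\xi)=\sum_{(x',h)\in A,\ x'\equiv x\ (\mathrm{mod}\ p^s)}\langle h,\xi\rangle\ \in\ZZ[\zeta_L],\qquad \zeta_L=e^{2\pi i/L}.$$

\begin{lemma}\label{lem-slices}
Let $\xi\in\ZZ_L$ have order $d$.

(i) For $1\le s\le n$, we have $\Phi_{p^sd}\mid A$ if and only if $A_s(x,\xi)$ depends only on $x$ mod $p^{s-1}$.

(ii) If $\Phi_{p^id}\mid A$ for all $0\le i\le s$, then $A_s(x,\xi)=0$ for all $x$.
\end{lemma}

\begin{proof}
Part (i) holds because $\Phi_{p^s}$ is irreducible over $\QQ(\zeta_L)$. Part (ii) is Fourier inversion on $\ZZ_{p^s}$.
\end{proof}

\subsection{Separated sets}

Let $J=(J_p)_p$, where $J_p\subset\{1,\dots,n_p\}$. Define
$$m_J=\prod_pp^{|J_p|},\qquad J_p^*=\{n_p+1-s:\ s\in J_p\}.$$
A set is \emph{$J$-separated} if the order $d$ of each of its nonzero differences satisfies $p^s\parallel d$ for some $p$ and some $s\in J_p$. The next lemma is a form of the standard complement construction of \cite{CM} and \cite[Section 3]{LL1}.

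\begin{lemma}\label{lem-sep}
If $E$ is $J$-separated, then $|E|\le m_J$. If equality holds, then $E$ satisfies (T1) and (T2), with $S_E=\{p^s:s\in J_p^*\}$. In particular, $E$ then determines $J$.
\end{lemma}

\begin{proof}
Let $B=\prod_pB_p$, where $B_p\subset\ZZ_{p^{n_p}}$ has mask polynomial $\prod_{s\notin J_p^*}\Phi_{p^s}(X)$. No difference in $B_p$ has order $p^s$ with $s\in J_p$. The sum $E+B$ is therefore direct, and $|E|\le M/|B|=m_J$.

If equality holds, then $E\oplus B=\ZZ_M$. Suppose that $d>1$ is a product of powers $p^s$ of distinct primes with $s\in J_p^*$. Then $\Phi_d\nmid B$, so that $\Phi_d\mid E$. Since $|E|=m_J$, there is no room for further elements of $S_E$.
\end{proof}

\subsection{Grids and fibers}

Let $F_p$ be the subgroup of order $p$. A \emph{$p$-fiber} is a coset of $F_p$, and a set is \emph{$p$-fibered} if it is a union of $p$-fibers. A \emph{$p$-line} is a coset of the subgroup of order $p^{n_p}$. A \emph{grid} is a coset of $\sum_{p\mid M}F_p$. We identify each grid with $\prod_p\ZZ_p$ using the leading base-$p$ digits of the coordinates. Finally, let
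$$P(A)=\{p\ \text{prime}:\ A\text{ has a difference of order }p\}.$$

A function of two variables is \emph{additive} if it has the form $f(i)+g(j)$. If it takes values in $\{0,1\}$, then it depends on only one variable. If it takes values in $\{0,\pm1\}$, then it either depends on only one variable, or equals $\mathbf 1_I(i)-\mathbf 1_{I'}(j)$ for proper nonempty subsets $I,I'$. In the last case we call its support, $(I\times I'^c)\cup(I^c\times I')$, a \emph{checkerboard}. A checkerboard projects onto both factors.

We use the cuboid criterion \cite[Section 5.2]{LL1} in the following form. If $M$ has two prime factors, then $\Phi_M\mid A$ if and only if the weight function of $A$ is additive on each grid. If $M$ has three, then $\Phi_M\mid A$ if and only if any two parallel slices of $A$ in a grid differ by an additive function.

\begin{lemma}\label{lem-grid}
Let $M$ have exactly three prime factors $p,q,r$, in any order. Let $E$ be the intersection of a set $A\subset\ZZ_M$ with a grid.

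(i) If $\Phi_M\mid A$ and $E$ is not $p$-fibered, then either $E$ contains a $q$-fiber or an $r$-fiber, or the projection of $E$ along $p$ contains a checkerboard.

(ii) If $\Phi_M\mid A$, $p$ is odd and $p\notin P(A)$, then $E$ is $q$-fibered or $r$-fibered.

(iii) If $\Phi_{M/p^i}\mid A$ for $1\le i\le n_p$, then the projection of $E$ along $p$, counted with multiplicity, is additive.

(iv) If $\Phi_M\mid A$ and $A$ is not fibered in any direction, then $|P(A)|\ge2$. This also holds when $M$ has two prime factors.
\end{lemma}

\begin{proof}
Let $E_u\subset\ZZ_q\times\ZZ_r$, $u\in\ZZ_p$, be the slices of $E$. For (i), apply the description of additive functions above to a nonzero difference of two slices.

In (ii), the slices are disjoint, so that $E_u$ is the positive part of $E_u-E_{u'}$ for each $u'\ne u$. If $E_u-E_{u'}=\mathbf 1_I-\mathbf 1_{I'}$ with $I,I'$ proper and nonempty, then $E_u=I\times I'^c$. This forces every other slice to equal $I^c\times I'$, which is impossible as $p\geq3$. Hence each slice is a union of rows or a union of columns. Disjointness prevents both types from occurring.

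For (iii), Lemma \ref{lem-slices} (ii) shows that $\Phi_{M/p^{n_p}}$ divides the part of $A$ in each class modulo $p^{n_p-1}$. Now apply the two-prime criterion.

For (iv), suppose that $P(A)\subset\{r\}$. One of the other two primes is odd, so that $A$ is $r$-fibered by (ii). For two primes, use that an additive $\{0,1\}$-valued function depends on one variable.
\end{proof}

\section{Multiple tilings}\label{sec-level}

Suppose that $A,B$ tile $\ZZ_M$ at level $\ell$, with $(\ell,M)=1$. Then $|A||B|=\ell M$, and $\Phi_d$ divides $A$ or $B$ whenever $1<d\mid M$. Comparing powers of $p$, we see that each $\Phi_{p^s}$ with $1\le s\le n_p$ divides exactly one of $A,B$. Moreover, the exponent of $p$ in $|A|$ is the number of those that divide $A$. This proves (T1) when $(\ell,|A|)=1$.

\begin{lemma}[\bf Slab reduction at level $\ell$]\label{lem-slab}
Assume that $M=p^nL$ with $p\nmid L$, that $p>\ell$, and that $\Phi_{p^n}\mid A$. Let $R\subset\ZZ_{p^n}$ be a set of representatives modulo $p^{n-1}$, and let $A^R$ be the part of $A$ with $p$-coordinate in $R$. Then $A^R$ and $B$, reduced modulo $M/p$, tile $\ZZ_{M/p}$ at level $\ell$.
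\end{lemma}

\begin{proof}
Fix $z\in\ZZ_{p^n}$. For $h\in\ZZ_L$, let $g(h)$ count the representations of $(z,h)$ modulo $M/p$ by $A^R$ and $B$. The Fourier transform of $g$ is
$$\widehat g(\xi)=\sum_{x\in R}A_n(x,\xi)B_{n-1}(z-x,\xi),$$
while the original tiling gives
\begin{equation}\label{e-level}
\sum_{x\in\ZZ_{p^n}}A_n(x,\xi)B_n(z-x,\xi)=\ell L\,\mathbf 1_{\xi=0}.
\end{equation}
Let $\xi$ have order $d$. If $\Phi_{p^nd}\mid A$, then $\widehat g(\xi)$ equals the left side of \eqref{e-level}, by Lemma \ref{lem-slices} (i). This case includes $\xi=0$, so that $g$ has mean $\ell$. Otherwise $\xi\neq0$ and $\Phi_{p^nd}\mid B$. Then $B_{n-1}(y,\xi)=pB_n(y,\xi)$ for all $y$, and $\widehat g(\xi)\in p\ZZ[\zeta_L]$.

Thus every Fourier coefficient of $g-\ell$ lies in $p\ZZ[\zeta_L]$. Since $p\nmid L$, inversion gives $g\equiv\ell$ mod $p$. As $g\ge0$ and $\ell<p$, it follows that $g\ge\ell$. The mean of $g$ is $\ell$, so $g=\ell$.
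\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-level}]
We induct on $M$. Condition (T2) is vacuous if $M$ has at most one prime factor. Otherwise some prime $p\mid M$ exceeds $\ell$, and by symmetry we may assume that $\Phi_{p^n}\mid A$. By Lemma \ref{lem-slab} and induction, $B$ and every $A^R$ satisfy (T2) in $\ZZ_{M/p}$. Since $p^n\notin S_B$, this proves (T2) for $B$.

Every $s\in S_A$ other than $p^n$ lies outside $S_B$, and hence in $S_{A^R}$ for each $R$. Let $d$ be a product of elements of $S_A$ that are powers of distinct primes. If $p^n\nmid d$, then $\Phi_d$ divides every $A^R$. It therefore divides $A$, which is a sum of $p$ such slabs.

If $d=p^nd'$ with $d'>1$, then $\Phi_{d'}$ divides every $A^R$. That is, $\sum_{x\in R}A_n(x,\xi)=0$ for all $R$ and all $\xi$ of order $d'$. Changing one representative at a time, we find that $A_n(x,\xi)$ depends only on $x$ mod $p^{n-1}$. Hence $\Phi_d\mid A$.
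\end{proof}

\begin{remark}\label{rem-sharp}
Let $M=pq$ with $p<q$, and let
$$A(X)=\sum_{x=0}^{M-1}X^x+(1-X^p)(1-X^q),\qquad B(X)=\Phi_p(X^q)+\Phi_q(X^p).$$
These multisets tile at level $p+q$, which is coprime to $M$ and less than $2q$. We have $\Phi_p\Phi_q\mid A$ but $\Phi_{pq}\nmid A$, so that (T2) fails.
\end{remark}

\section{Spectral reductions}\label{sec-red}

From now on, $(A,\Lambda)$ is a spectral pair in $\ZZ_M$ and $k=|A|$. For the induction, we need to keep track of both sets.

\begin{definition}
The pair $(A,\Lambda)$ is \emph{regular of type $J$} if $k=m_J$, $\Lambda$ is $J$-separated, and $A$ is $J^*$-separated. A prime $p\mid M$ is \emph{deficient} if $p^{n_p}\nmid k$.
\end{definition}

Regularity is symmetric in $A$ and $\Lambda$. By Lemma \ref{lem-sep}, both sets in a regular pair satisfy (T1) and (T2), and either set determines the type.

\begin{lemma}\label{lem-one}
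If at most one prime is deficient, then $(A,\Lambda)$ is regular.
\end{lemma}

\begin{proof}
We may write $M=p^nL$ with $p\nmid L$ and $L\mid k$. Let $J_p=\{s:p^s\in S_A\}$, and let $J_t=\{1,\dots,n_t\}$ for $t\ne p$. Then $m_J\mid k$, and $\Lambda$ is $J$-separated by \eqref{e-spec}. Lemma \ref{lem-sep} gives $k=m_J$ and $S_\Lambda=\{t^s:s\in J_t^*\}$. A second application of \eqref{e-spec} shows that $A$ is $J^*$-separated.
\end{proof}

\begin{definition}
The ordered pair $(A,\Lambda)$ is \emph{$p$-degenerate} if $\Phi_d\mid A$ whenever $\Lambda$ has a difference of order $pd$ with $p\nmid d$.
\end{definition}

For example, this holds when $A$ lies in a single class modulo $p$.

\begin{lemma}[\bf Digit deletion]\label{lem-delete}
Suppose that $(A,\Lambda)$ is $p$-degenerate. Choose representatives $\rho_c\in\ZZ_{p^n}$ of the classes $c$ modulo $p$, and define maps to $\ZZ_{p^{n-1}}\times\ZZ_L$ by
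$$\theta(x,h)=\big((x-\rho_{x\bmod p})/p,\,h\big),\qquad \pi(y,\xi)=(y\bmod p^{n-1},\,\xi).$$
Then $\theta$ is injective on $A$, $\pi$ is injective on $\Lambda$, and $(\theta A,\pi\Lambda)$ is a spectral pair. If every spectral pair in $\ZZ_{M/p}$ is regular, then so is $(A,\Lambda)$.
\end{lemma}

\begin{proof}
Let $(u,\xi)$ be a nonzero difference of $\Lambda$, of order $p^sd$ with $p\nmid d$, and let $\zeta=e^{2\pi i/p^n}$. The inner product of the corresponding new columns is
$$\sum_{c}\zeta^{-u\rho_c}\sum_{(x,h)\in A,\ x\equiv c\ (\mathrm{mod}\ p)}\zeta^{ux}\langle h,\xi\rangle.$$
If $s\geq2$, each inner sum vanishes by Lemma \ref{lem-slices} (i). If $s\le1$, the whole expression is $A_0(0,\xi)$. This vanishes by \eqref{e-spec} for $s=0$, and by degeneracy for $s=1$. The new $k\times k$ matrix thus has orthogonal columns, and in particular distinct rows and columns.

Now suppose that the new pairs are regular. Their type $J'$ is determined by $\pi\Lambda$, so that it does not depend on the $\rho_c$. Let $J_p=J_p'+1$, and $J_t=J_t'$ for $t\neq p$. Then $k=m_J$, $\Lambda$ is $J$-separated, and $J^*$ coincides with the dual of $J'$ in $\ZZ_{M/p}$.

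Let $a,a'\in A$ be distinct. If $a\equiv a'$ mod $p$, then $\theta$ preserves the order of $a-a'$. If not, choose the $\rho_c$ so that $\theta a$ and $\theta a'$ both have first coordinate $0$. They are then separated by a prime other than $p$, and so are $a,a'$. Hence $A$ is $J^*$-separated.
\end{proof}

\begin{lemma}\label{lem-fibered}
Suppose that $\Lambda$ is $p$-fibered and that every spectral pair in $\ZZ_{M/p}$ is regular. Then $(A,\Lambda)$ is regular.
\end{lemma}

\begin{proof}
Let $A^c$ be the part of $A$ in the class $c$ modulo $p$. Since $\Phi_p\mid A$, we have $|A^c|=k/p$. If $\lambda,\lambda'\in\Lambda$ lie in different fibers, then $\sum_{a\in A}\langle a,\lambda-\lambda'+f\rangle=0$ for every $f\in F_p$. By Fourier inversion on $F_p$, the characters $\lambda,\lambda'$ are orthogonal on each $A^c$.

Thus each $(\theta A^c,\pi\Lambda)$ is a spectral pair. These pairs have a common type $J'$, determined by $\pi\Lambda$. Let $J_p=\{1\}\cup(J_p'+1)$, and $J_t=J_t'$ for $t\neq p$. The two new cases to check are differences within a fiber of $\Lambda$, and differences between distinct classes $A^c$. They are covered by $1\in J_p$ and $n\in J_p^*$, respectively.
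\end{proof}

\section{Projections and chains}\label{sec-chains}

\subsection{A block identity}

Fix $p$, and write $a=(x,h)$ and $a'=(x',h')$ for points of $A$. Let $A^c$ and $\Lambda^c$ be the parts of $A$ and $\Lambda$ in the class $c$ modulo $p$. We consider matrices indexed by $A\times A$, divided into blocks by the sets $A^c$. Let $Q_c$ be the coordinate projection onto $A^c$, and let $Z$ be the diagonal matrix with entries $e^{2\pi ix/p^n}$. For $y\in\ZZ_{p^n}$, define
$$P_y(a,a')=k^{-1}\Lambda_n(y,h-h').$$
Then $Z^yP_yZ^{-y}$ is the orthogonal projection of $\ell^2(A)$ onto the span of the characters $\lambda\in\Lambda$ with $\lambda_p=y$. Hence
\begin{equation}\label{e-proj}
P_y^2=P_y,\qquad P_yZ^{y'-y}P_{y'}=0\quad(y\ne y').
\end{equation}

If $x\not\equiv x'$ mod $p$, then $p^n$ divides the order of $a-a'$. By Lemma \ref{lem-slices} (i), $P_y(a,a')$ then depends only on $j=y$ mod $p^{n-1}$. For $b\neq c$, we may therefore define $W^j_{bc}=p(P_y)_{bc}$. The entries of these blocks are
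\begin{equation}\label{e-entries}
W^j(a,a')=k^{-1}\Lambda_{n-1}(j,h-h')\in\frac pk\,\ZZ[\zeta_L].
\end{equation}

\begin{lemma}\label{lem-rank}
Let $n=2$. Then $|A^c||\Lambda^j|/k$ is the rank of the matrix $(\langle a,\lambda\rangle)_{a\in A^c,\lambda\in\Lambda^j}$, and in particular an integer. Moreover, characters from distinct classes $\Lambda^j$ are orthogonal on each $A^c$.
\end{lemma}

\begin{proof}
The projection onto the span of $\Lambda^j$ is $\Pi=\sum_{y\equiv j}Z^yP_yZ^{-y}$. Each entry of an off-diagonal block of $\Pi$ is a multiple of the sum of all $p$-th roots of unity, and so vanishes. Thus $\Pi$ commutes with $Q_c$, which gives the last claim. Also, $Q_c\Pi$ is a projection, so that its rank equals its trace. The trace is $|A^c||\Lambda^j|/k$, because all diagonal entries of $\Pi$ equal $|\Lambda^j|/k$.
\end{proof}

\begin{proposition}\label{prop-block}
Let $p$ be odd. For each $j$, and for all distinct $b,c,b'\in\ZZ_p$,
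\begin{equation}\label{e-block}
W^j_{bb'}=W^j_{bc}W^j_{cb'}.
\end{equation}
\end{proposition}

\begin{proof}
Let $y\ne y'$ be congruent to $j$ modulo $p^{n-1}$. Then $Z^{y'-y}=\sum_e\omega^eQ_e$, where $\omega$ is a primitive $p$-th root of unity. The entries of $P_y$ and $P_{y'}$ lie in $\QQ(\zeta_L)$, over which $\Phi_p$ is irreducible. By \eqref{e-proj}, the matrix $P_yQ_eP_{y'}$ is therefore independent of $e$. Its $(b,b')$ block gives
$$(P_y)_{be}(P_{y'})_{eb'}=p^{-2}W^j_{bc}W^j_{cb'}\qquad\text{for all }e\in\ZZ_p.$$
At least one of the two factors on the left is off-diagonal, and hence depends only on $j$. The identity thus remains valid when $y=y'$. Summing over $e$ and using $P_y^2=P_y$, we get \eqref{e-block}.
\end{proof}

\subsection{Chains}

\begin{proposition}[\bf Chains]\label{prop-chain}
Let $p$ be odd, and suppose that $(A,\Lambda)$ is not $p$-degenerate.

(i) The prime $p$ divides $k$, and $A$ meets every class modulo $p$.

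(ii) If $n=2$ and $p\parallel k$, there are points $a_c\in A^c$, $0\le c<p$, with the following properties:
\begin{itemize}
\item $a_c+F_p\not\subset A$ for each $c$;
\item if $c<p-1$ and $a_{c+1}-a_c$ has order $p^2d$, then $\Phi_d$ and $\Phi_{pd}$ do not both divide $\Lambda$.
\end{itemize}
\end{proposition}

We call $a_0,\dots,a_{p-1}$ a \emph{$p$-chain} in $A$.

\begin{proof}
Suppose first that all $W^j$ vanish. Then each $P_y$ commutes with $Z^{p^{n-1}}$. By \eqref{e-proj}, $P_yP_{y'}=0$ whenever $y-y'$ has order $p$. If $(y,\xi)\in\Lambda$, the function $(x,h)\mapsto\langle h,\xi\rangle$ lies in the range of $P_y$. It follows that $A_0(0,\xi-\xi')=0$ for all $(y,\xi),(y',\xi')\in\Lambda$ with $y-y'$ of order $p$. This says that the pair is $p$-degenerate, contrary to assumption.

We may thus fix $W=W^j\neq0$. By \eqref{e-block}, if $W_{bb'}\neq0$, then $W_{bc}\ne0$ and $W_{cb'}\neq0$. Repeating this, we see that all off-diagonal blocks are nonzero. In particular, every $A^c$ is nonempty.

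Let $\mathfrak p$ be a prime ideal of $\ZZ[\zeta_L]$ above $p$, and let $\mu$ be the least $\mathfrak p$-adic valuation of an entry of $W$. By \eqref{e-block} we have $\mu\ge2\mu$, so that $\mu\le0$. Comparing this with \eqref{e-entries}, we get $p\mid k$.

In the setting of (ii), the same comparison gives $\mu=0$. We may therefore reduce $W$ modulo $\mathfrak p$, and the reduction is nonzero. Let $A_*=\{a\in A:a+F_p\not\subset A\}$, and let $V$ be the submatrix of $W$ indexed by $A_*$. The $p$ points of a $p$-fiber lie in one class modulo $p$, and have identical rows and identical columns in $W$. Their total contribution to the product in \eqref{e-block} is thus a multiple of $p$. Modulo $\mathfrak p$, the intermediate index in that product may be restricted to $A_*$.

This has two consequences. First, $V$ satisfies \eqref{e-block} modulo $\mathfrak p$. Second, $V\not\equiv0$, because $W_{bb'}=W_{bb'}W_{b'c}W_{cb'}$ and both intermediate indices may be restricted to $A_*$. As before, every off-diagonal block of $V$ is then nonzero modulo $\mathfrak p$, and
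$$0\not\equiv V_{0,p-1}\equiv V_{01}V_{12}\cdots V_{p-2,p-1}\pmod{\mathfrak p}.$$
A nonzero term of this product gives points $a_c\in A^c\cap A_*$ with $W(a_c,a_{c+1})\ne0$. The second property follows from \eqref{e-entries} and Lemma \ref{lem-slices} (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-remove}]
If $p$ is odd and $p\nmid k$, then the pair is $p$-degenerate by Proposition \ref{prop-chain} (i). Applying Lemma \ref{lem-delete} a total of $n_p$ times removes the $p$-coordinate and preserves the other coordinates. This proves (i).

Under the assumption of (ii), the resulting pair in $\ZZ_{M'}$ is regular by Lemma \ref{lem-one}. The set $A$ and its image have the same cyclotomic divisors $\Phi_d$ with $d\mid M'$, and (T1) for the image leaves no room for further elements of $S_A$. Hence $A$ satisfies (T1) and (T2).

If $M=p^nm$ with $m$ odd and square-free, then (ii) always applies. Tiles are spectral by Theorem \ref{thm-level} and \cite{L}.
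\end{proof}

\section{Three prime factors}\label{sec-three}

We will prove that every spectral pair in $\ZZ_M$ is regular when $M\mid(pqr)^2$. Together with Theorem \ref{thm-level} and \cite{CM,L}, this implies Theorem \ref{thm-three}.

\subsection{A minimal counterexample}

Suppose that $(A,\Lambda)$ is not regular, with $M$ minimal. The following statements hold, and remain true with $A$ and $\Lambda$ interchanged.

\begin{itemize}
\item[(M1)] At least two primes are deficient, by Lemma \ref{lem-one}.

\item[(M2)] The set $A$ is not fibered in any direction. It meets at least two classes modulo each prime $t\mid M$, and all classes if $t$ is odd. This follows from Lemmas \ref{lem-delete} and \ref{lem-fibered} and Proposition \ref{prop-chain}.

\item[(M3)] If $t$ is odd and deficient, then $n_t=2$, $t\parallel k$, and $A$ contains a $t$-chain. This follows from Lemma \ref{lem-delete} and Proposition \ref{prop-chain}.

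\item[(M4)] If $t\in P(A)$ is deficient, then $n_t=2$, $t\parallel k$, $A$ has no difference of order $t^2$, and $t\notin P(\Lambda)$.
\end{itemize}

To check (M4), note that $\Phi_t\mid\Lambda$. Hence $t\mid k$, $n_t=2$ and $\Phi_{t^2}\nmid\Lambda$. If $t\in P(\Lambda)$, then both sets are uniformly distributed modulo $t$, and Lemma \ref{lem-rank} gives $t^2\mid k$.

The same reasoning shows that, for deficient $t$, the orders $t$ and $t^2$ cannot both occur among the differences of $\Lambda$. Each $t$-line therefore contains at most $t$ points of $\Lambda$.

\subsection{The case when $\Phi_M$ divides both sets}

\begin{lemma}\label{lem-both}
The polynomial $\Phi_M$ does not divide both $A$ and $\Lambda$.
\end{lemma}

\begin{proof}
Assume that it does. By Lemma \ref{lem-grid} (iv), both $P(A)$ and $P(\Lambda)$ have at least two elements. By (M1) and (M4), they share no deficient prime, and at most one prime is not deficient. Hence $M$ has three prime factors, which we may label so that
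$$P(A)=\{p,q\},\qquad P(\Lambda)=\{p,r\},$$
with $q,r$ deficient and $p$ not deficient. Interchanging $A$ and $\Lambda$ if necessary, we may assume that $q>r$, so that $q$ is odd. Thus $M=p^nq^2r^2$ with $n\in\{1,2\}$, and $p^nqr\mid k$.

By Lemma \ref{lem-grid} (ii), $\Lambda$ is $p$-fibered or $r$-fibered on each grid. We claim that:
\begin{itemize}
\item[(a)] $\Phi_{p^nr^2}$ and $\Phi_{p^nqr^2}$ divide $\Lambda$;
\item[(b)] the polynomials $\Phi_{p^iq^2r^2}$, $0\le i<n$, do not all divide $\Lambda$;
\item[(c)] $\Phi_{p^nq^2}$ and $\Phi_{p^nq^2r}$ do not both divide $\Lambda$.
\end{itemize}
Part (a) holds because $\Lambda$ is a disjoint union of $p$-fibers and $r$-fibers. For (b), use (M2) to choose a grid on which $\Lambda$ is not $r$-fibered. There, $\Lambda$ has the form $\ZZ_p\times S$. If (b) failed, then $\mathbf 1_S$ would be additive by Lemma \ref{lem-grid} (iii). The set $S$ would then be $q$-fibered, contradicting $q\notin P(\Lambda)$. Part (c) is proved in the same way, with $p$ and $r$ interchanged.

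Let $a_0,\dots,a_{q-1}$ be a $q$-chain in $A$, and let $E_c$ be the part of $A$ in the grid through $a_c$. The set $E_c$ is not $q$-fibered and contains no $r$-fiber. By Lemma \ref{lem-grid} (i), the leading $p$-digit takes every value on $E_c$.

\smallskip
\emph{Step 1: the points $a_c$ are congruent modulo $r$.} Suppose that $a_c\not\equiv a_{c+1}$ mod $r$. If these points also differ modulo $p^{n-1}$, then their difference has order $M$. The second property of a chain then contradicts (a). If they agree modulo $p^{n-1}$, then $E_c-a_{c+1}$ contains elements of orders $q^2r^2$ and $pq^2r^2$. This contradicts (b).

Let $A'$ be the part of $A$ in this common class modulo $r$. Since $\Phi_r\mid A$, we have $|A'|=k/r\ge p^nq$.

\smallskip
\emph{Step 2: the $r$-coordinate is constant on $A'$.} Choose $b_c\in E_c$ with leading $p$-digit $0$. Since $A$ has no difference of order $q^2$,
\begin{equation}\label{e-dagger}
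c\neq c',\ \ b_c\equiv b_{c'}\ \mathrm{mod}\ p^{n-1}\quad\Longrightarrow\quad b_c\not\equiv b_{c'}\ \mathrm{mod}\ r^2.
\end{equation}
As $q>r$, two of the points $b_c$ agree modulo $r^2$. By \eqref{e-dagger}, we must have $n=2$, and their difference has order $p^2q^2$. By (c), $A$ then has no difference of order $p^2q^2r$. In other words,
\begin{equation}\label{e-ddagger}
\text{two points of $A'$ that differ both mod $p$ and mod $q$ agree mod $r^2$.}
\end{equation}
We have just seen that the $b_c$ are not all congruent modulo $p$. If two of them were congruent, we could compare both with a third that is not, and \eqref{e-ddagger} would contradict \eqref{e-dagger}. So the $b_c$ are pairwise distinct both modulo $p$ and modulo $q$. There are $q\ge3$ of them, so that every point of $A'$ differs from some $b_c$ in both residues. The claim now follows from \eqref{e-ddagger}.

\smallskip
Thus $A'$ lies on $p^2$ of the $q$-lines. By (M4), each of these lines meets $A$ in a subset of a single $q$-fiber. Since $|A'|\ge p^2q$, the set $A'$ is $q$-fibered. This contradicts $a_0+F_q\not\subset A$.
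\end{proof}

\subsection{Three axes}

By symmetry, we may now assume that $\Phi_M\nmid A$. Then $\Lambda$ has no difference of order $M$, so that any two of its points agree modulo some prime factor of $M$. A subset of a product of two sets in which any two points share a coordinate lies in a row or a column. By (M1) and (M2), $M$ must therefore have three prime factors. We label them so that $p<q<r$.

\begin{lemma}\label{lem-axes}
After a translation, each point of $\Lambda$ is nonzero modulo at most one of $p,q,r$.
\end{lemma}

\begin{proof}
We work with the image of $\Lambda$ in $\ZZ_p\times\ZZ_q\times\ZZ_r$. For each $u\in\ZZ_r$, choose a point $z_u$ with third coordinate $u$. Any two of these share one of the first two coordinates, so that one of those coordinates is constant on all $z_u$. The argument is the same in both cases; say that the first coordinate is always $0$.

Choose a point $z$ with nonzero first coordinate. After a translation, $z=(*,0,0)$, and comparison with $z$ gives $z_u=(0,0,u)$ for $u\ne0$. Comparing with $z$ and with these points, we see that every point with nonzero second coordinate has the form $(0,*,0)$. Such a point exists by (M2). Comparing with it, we see that every point with nonzero first coordinate has the form $(*,0,0)$.
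\end{proof}

For $t\in\{p,q,r\}$ and $1\le j<t$, let $\Lambda_{t,j}$ be the part of $\Lambda$ in the class $j$ modulo $t$. These sets are nonempty by (M2). Let $\Lambda_t=\bigcup_j\Lambda_{t,j}$, and let $\Lambda_0$ consist of the remaining points. We call $\Lambda_0$ and the sets $\Lambda_{t,j}$ the \emph{cells}. There are $p+q+r-2$ cells, and each lies in a coset of the subgroup of order
$$D=M/pqr.$$

\begin{lemma}\label{lem-neither}
We have $\Phi_M\mid\Lambda$.
\end{lemma}

\begin{proof}
Otherwise Lemma \ref{lem-axes} also applies to $A$, and we define cells $A_{t,j}$ in the same way. By (M1), there is an odd deficient prime $t$. On $A_{t,1}\times\Lambda_t$, the other two primes contribute trivially to the pairing, since their exponents in $M$ are at most $2$. Hence the submatrix on $A_{t,1}\times\Lambda_{t,1}$ has rank one, and Lemma \ref{lem-rank} gives $|A_{t,1}||\Lambda_{t,1}|=k$.

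By the same lemma, a character from $\Lambda_{t,1}$ and one from $\Lambda_{t,2}$ are orthogonal on $A_{t,1}$. This is a vanishing sum of $|A_{t,1}|$ roots of unity of $t$-power order, so that $t$ divides $|A_{t,1}|$. By symmetry, $t$ also divides $|\Lambda_{t,1}|$. Then $t^2\mid k$, a contradiction.
\end{proof}

It follows that $|P(\Lambda)|\ge2$. We will need two facts about the cells.

\begin{lemma}\label{lem-cells}
(i) Every cell has at most $D/2$ points.

(ii) Let $t\in P(\Lambda)$ be odd and deficient. Then each $\Lambda_{t,j}$ is the intersection of $\Lambda$ with a grid, and is not $t$-fibered. The projections $L_1,\dots,L_{t-1}$ of these cells along $t$ are pairwise disjoint.
\end{lemma}

\begin{proof}
A cell with more than $D/2$ points has every element of the subgroup of order $D$ as a difference. Then $\Phi_d\mid A$ for all $1<d\mid D$. Let $t$ be an odd deficient prime, and consider the points $\lambda_1,\lambda_2$ of a $t$-chain in $\Lambda$. Both lie in $\Lambda_t$, so that their difference has order $t^2d$ with $td\mid D$. The second property of a chain forces $d=1$. But then $\Phi_t\Phi_{t^2}\mid A$, which is impossible for deficient $t$. This proves (i).

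In (ii), the first claim holds because $n_t=2$. The cell $\Lambda_{t,j}$ contains the point $\lambda_j$ of a $t$-chain, so that it is not $t$-fibered. If two of the projections met, $\Lambda$ would have a difference of order $t^2$, contrary to (M4).
\end{proof}

\subsection{Conclusion of the proof}

We distinguish two cases, according to the largest prime.

\medskip\noindent
{\bf Case 1: $r$ is deficient.} We first show that $r\notin P(\Lambda)$. Otherwise, by Lemmas \ref{lem-cells} (ii) and \ref{lem-grid} (i), there are $r-1$ disjoint sets $L_j\subset\ZZ_p\times\ZZ_q$, each with at least $p$ points. This is impossible, since $r-1>q$.

Hence $P(\Lambda)=\{p,q\}$, and $pqr\mid k$. No cell has a difference of order $r$, so that each has at most $D/r$ points. Therefore
\begin{equation}\label{e-count}
k\le(p+q+r-2)D/r.
\end{equation}
If some $t\in\{p,q\}$ were not deficient, we would have $k\ge tD$, and so $tr\le p+q+r-2$. This is false for $t=2$ and for $t\ge3$. All three primes are thus deficient, $M=(pqr)^2$, and $D=pqr$.

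By Lemma \ref{lem-grid} (ii), every cell is $p$-fibered or $q$-fibered. As it has at most $pq$ points, the size of a nonempty cell is not divisible by $r$. Let $\alpha_c$ be the number of points of $A$ in the class $c$ modulo $r$. These numbers are positive by (M2). Lemma \ref{lem-rank}, applied with the class $\Lambda_{r,1}$, shows that $r\mid\alpha_c$ for all $c$.

Next, let $\{t,t'\}=\{p,q\}$ with $t$ odd. The cells $\Lambda_{t,1}$ and $\Lambda_{t,2}$ are not $t$-fibered, so that they are $t'$-fibered. We may therefore choose one point from each with the same $t'$-coordinate. Their difference cannot have order $t^2$, so that it has order $t^2r$. Hence $\Phi_{t^2r}\mid A$. Since $\Phi_{t^2r}$ is a power of $\Phi_r$ modulo $t$, the numbers $\alpha_c$ are all congruent modulo $t$. Their sum $k$ is divisible by $t$, and it follows that $t\mid\alpha_c$ for all $c$.

If $p$ is odd, this gives $k\ge r\cdot pqr$, whereas \eqref{e-count} gives $k<3pqr$. If $p=2$, it gives $k\ge qr^2$, whereas \eqref{e-count} gives $k<4qr$. Since $r\geq5$, both are contradictions.

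\medskip\noindent
{\bf Case 2: $r$ is not deficient.} Then $p$ and $q$ are deficient, and $q\parallel k$. The set $\Lambda_0\cup\Lambda_q$ lies on $D/q$ of the $q$-lines, so that it has at most $D$ points. Likewise $|\Lambda_p|\le D$ if $p$ is odd, and this is immediate for $p=2$, when $\Lambda_p$ is a single cell. By Lemma \ref{lem-cells} (i),
$$k\le2D+(r-1)D/2<rD.$$
On the other hand, $rD=p^{n_p-1}qr^{n_r}$ divides $k$ unless $p=2$, $n_2=2$ and $k$ is odd. We are therefore in this last situation.

Neither $A$ nor $\Lambda$ now has a difference of order $2$, so that $P(\Lambda)=\{q,r\}$. Apply Lemma \ref{lem-cells} (ii) with $t=q$. By Lemma \ref{lem-grid} (i), the disjoint sets $L_1,L_2\subset\ZZ_2\times\ZZ_r$ both project onto $\ZZ_r$. All points of $\Lambda_q$ vanish modulo $r$, so that this requires $n_r=2$. It also implies that $L_1\cup L_2=\ZZ_2\times\ZZ_r$.

Comparing the points of $\Lambda_q$ with a fixed point of $\Lambda_r$, we find differences of orders $q^2r^2$ and $2q^2r^2$. Comparing them with a point of $\Lambda_2$, we find differences of orders $4q^2$ and $4q^2r$. Let $E$ be the intersection of $A$ with any grid. By Lemma \ref{lem-grid} (iii), the projections of $E$ along $2$ and along $r$ are both additive.

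The projection along $2$ takes values in $\{0,1\}$, so that it is a union of $q$-fibers or of $r$-fibers. Suppose that it is not a union of $q$-fibers. Then there are leading $q$-digits $u,u'$ such that $E$ has exactly $r$ points with digit $u$ and none with digit $u'$. Let $w$ be the projection of $E$ along $r$. Additivity gives
$$w(0,u)-w(1,u)=w(0,u')-w(1,u')=0.$$
Then $r=w(0,u)+w(1,u)$ is even, which is false.

The leading $q$-digit is thus uniformly distributed on $E$ for every grid, and so $\Phi_{q^2}\mid A$. We also have $\Phi_q\mid A$, because $q\in P(\Lambda)$. Hence $q^2\mid k$. This contradiction completes the proof of Theorem \ref{thm-three}.\qed

\section{Conjectures and open questions}\label{sec-open}

\subsection{Spectral sets}

The statement we would like to prove is the following.

\begin{conjecture}
Every spectral pair in every finite cyclic group is regular.
\end{conjecture}

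This would imply Fuglede's conjecture on the line. Our proof falls short of it in three places. The reduction modulo $\mathfrak p$ in Proposition \ref{prop-chain} (ii) needs $p^2\nmid k$. Proposition \ref{prop-block} needs three residue classes, which is why the prime $2$ is retained in Theorem \ref{thm-remove}. Finally, Section \ref{sec-three} relies on the structure of grids in three dimensions. The first orders that we do not cover include $p^3q^2r$ and $p^2q^2rs$.

Fan and Kiss \cite{FK} constructed a non-tile in $\ZZ_{324000}$ with a positive-definite weak tiling complement. A general proof must therefore use more than weak tiling. The identity \eqref{e-block} is one such additional constraint.

\subsection{Multiple tilings}

Theorem \ref{thm-level} and Remark \ref{rem-sharp} leave a gap of less than a factor of two.

\begin{question}
Let $p<q$ be the two smallest prime factors of $M$. Does (T2) hold for every tiling of $\ZZ_M$ at a level $\ell<p+q$ coprime to $M$?
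\end{question}

\end{document}
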